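# Approximate representations of semilattices: stability in every finite dimension and failure on ℓᵖ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi proved that an approximately multiplicative map from a semilattice $S$ to the $2\times2$ matrices is near a multiplicative map. We prove this in every finite dimension. The estimate is linear in the defect and needs no smallness or boundedness assumption, and its constant is quasi-polynomial in the dimension. For small defects we show that the optimal constant is polynomially equivalent to an extremal constant for inclusion–exclusion formulas. We also answer Choi's question on infinite-dimensional targets: for $1<p<\infty$, the pair $(\ell^1(S),\mathcal B(\ell^p))$ is AMNM if and only if $S$ is finite.

## 1. Introduction

A *semilattice* is a commutative semigroup of idempotents, ordered by $x\le y\iff xy=x$. All scalars are complex. For a function $\theta$ from a semilattice $S$ to a Banach algebra $B$, put
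$$\operatorname{def}(\theta)=\sup_{x,y\in S}\|\theta(x)\theta(y)-\theta(xy)\|,\qquad \operatorname{dist}(\theta)=\inf_\phi\,\sup_{x\in S}\|\theta(x)-\phi(x)\|,$$
where $\phi$ ranges over the multiplicative functions $S\to B$.

Bounded functions $S\to B$ correspond to bounded linear maps $\ell^1(S)\to B$. The pair $(\ell^1(S),B)$ is *AMNM* in Johnson's sense [J] if for all $K,\varepsilon>0$ there is $\delta>0$ such that $\sup_x\|\theta(x)\|\le K$ and $\operatorname{def}(\theta)\le\delta$ imply $\operatorname{dist}(\theta)\le\varepsilon$. It is *uniformly AMNM* if $\delta$ can be chosen independently of $K$.

### Previous results

The main theorem of Choi [C, §5] concerns maps $\theta:S\to\mathbb M_2$, with the Hilbert–Schmidt norm. It states that $\operatorname{def}(\theta)<0.03$ implies $\operatorname{dist}(\theta)\le12\operatorname{def}(\theta)$. Choi also treated $\mathbb C$ and the dual numbers. He left $\mathbb M_n$ open for $n\ge3$. He asked whether $(\ell^1(S),\mathcal B(E))$ is AMNM for every Banach space $E$, or at least for $E=\ell^p$ with $1<p<\infty$.

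Lawrence [L] had earlier studied a stability notion with a different order of quantifiers; see the introduction of [C]. Choi, Ghandehari and Pham [CGP] later settled Choi's question on weighted algebras, which concerns scalar-valued maps. Johnson's stability theorem [J, Theorem 3.1], and its relative version in [CHL], depend on amenability. However, $\ell^1(S)$ is amenable only for finite $S$ [DN]. I know of no earlier extension of Choi's theorem to $n\ge3$, and no earlier answer to his question on $\mathcal B(E)$.

### New results

**Theorem 1.** There are constants $C_n\le\exp(O((\log 2n)^{8/3}))$ with the following property. For every semilattice $S$, every $n$-dimensional normed space $E$ and every function $\theta:S\to\mathcal B(E)$,
$$\operatorname{dist}(\theta)\le C_n\operatorname{def}(\theta).$$
In particular, $(\ell^1(S),\mathbb M_n)$ is uniformly AMNM for all $S$ and $n$.

Let $\kappa_n$ be the best constant in a statement of Choi's form. That is, $\kappa_n$ is the least $\kappa$ such that $\operatorname{def}(\theta)<1/\kappa$ implies $\operatorname{dist}(\theta)\le\kappa\operatorname{def}(\theta)$, for all $S$ and all $\theta:S\to\mathbb M_n$, in the operator norm. In Section 2 we define a combinatorial constant $\mu_n$ that measures the size of inclusion–exclusion formulas. Put
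$$L_n=10(n+1)\mu_{n+1}.$$

**Theorem 2.** In the setting of Theorem 1, $\operatorname{def}(\theta)\le L_n^{-8}$ implies $\operatorname{dist}(\theta)\le L_n^6\operatorname{def}(\theta)$. Moreover,
$$\max\Big(n,\ \frac{\mu_{n+1}}{36\,n^{3/2}}\Big)\le\kappa_n\le L_n^8\le\exp(O((\log 2n)^{5/3})).$$

Since $\mu_{n+1}\ge n+1$, it follows that $\log\kappa_n\asymp\log\mu_{n+1}$ as $n\to\infty$.

Say that $E$ *contains uniformly complemented $\ell_p^n$'s* if for some $K$ and every $n$ there are operators
$$X:\ell_p^n\to E,\qquad Y:E\to\ell_p^n,\qquad YX=I,\qquad\|X\|\|Y\|\le K.\tag{1}$$

**Theorem 3.** Let $E$ be an infinite-dimensional Banach space.

(a) Suppose that $E$ contains uniformly complemented $\ell_2^n$'s. Then $(\ell^1(S),\mathcal B(E))$ is AMNM if and only if $S$ is finite.

(b) Let $S$ be an infinite semilattice with no infinite chain. Then $(\ell^1(S),\mathcal B(E))$ is not uniformly AMNM. If $E$ contains uniformly complemented $\ell_p^n$'s for some $p\in[1,\infty]$, the pair is not AMNM.

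By Khintchine's inequality, (a) applies to $\ell^p$ and $L^p[0,1]$ for $1<p<\infty$. More generally, it applies to all infinite-dimensional spaces of nontrivial type [FT, P]. Part (b) also covers $\ell^1$, $c_0$ and $\ell^\infty$. So both parts of Choi's question have negative answers.

Part (a) is an analogue for semilattices of the recent characterisation of amenable countable groups by strong Ulam stability [O]. Combining Theorems 1 and 3(b) gives the exact range of Choi's theorem.

**Corollary.** The pair $(\ell^1(S),\mathcal B(E))$ is uniformly AMNM for every semilattice $S$ if and only if $\dim E<\infty$.

## 2. Isolating characters

Let $S^1$ be $S$ with a new identity adjoined. Let $A=\mathbb C[S^1]$, with the $\ell^1$-norm. We extend $\theta:S\to\mathcal B(E)$ linearly to $A$, with $\theta(1)=I$. Then
$$\|\theta(a)\theta(b)-\theta(ab)\|\le\operatorname{def}(\theta)\|a\|\|b\|\qquad(a,b\in A).$$

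A *character* is a unital homomorphism $A\to\mathbb C$. Characters take only the values $0$ and $1$ on $S$, and distinct characters are linearly independent. Let $\chi_0$ be the character that vanishes on $S$. For a finite set $\Lambda$ of characters, let $J(\Lambda)$ be the ideal on which they all vanish. A *literal* is an element $x$ or $1-x$ with $x\in S$.

An element $a\in A$ *isolates $\chi$ in $\Lambda$* if $\chi(a)=1$ and $a\in J(\Lambda\setminus\{\chi\})$. The least norm of such an element is determined by the set of vectors $(\lambda(x))_{\lambda\in\Lambda}\in\{0,1\}^\Lambda$, for $x\in S^1$. So it is attained, and it takes only finitely many values as $S$, $\Lambda$ and $\chi\in\Lambda$ vary with $|\Lambda|\le n$. **Let $\mu_n$ be the largest of these values.** Isolating elements will always be chosen with least norm.

For the free semilattice on $x_1,\dots,x_k$, the algebra $A$ consists of multilinear polynomials, and the characters are the points of $\{0,1\}^k$. Isolating the origin from the unit vectors shows that $\mu_{k+1}\ge k+1$.

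**Relation to inclusion–exclusion.** The Venn regions inside a union $F_1\cup\dots\cup F_k$ are nonzero points of $\{0,1\}^k$. A formula
$$\mathbf 1_{\bigcup F_i}=\sum_{Z\ne\emptyset}\alpha_Z\mathbf 1_{\bigcap_{i\in Z}F_i}$$
holds exactly when $1-\sum_Z\alpha_Z\prod_{i\in Z}x_i$ isolates the origin from those points.

Every isolation problem reduces to this one. Multiplying by a suitable $x\in S^1$ with $\chi(x)=1$ removes all $\lambda$ for which $\lambda\ge\chi$ fails. Each remaining $\lambda\ne\chi$ equals $1$ at some element of $S$ where $\chi$ is $0$, and these elements serve as the $x_i$.

Thus $\mu_{m+1}-1$ is the worst-case least $\ell^1$-norm of an inclusion–exclusion formula for at most $m$ regions. The results of Goaoc, Matoušek, Paták, Safernová and Tancer [G] give $\mu_n\le\exp(O(\log^3n))$. They also give $\mu_n\ge n^{2-\varepsilon}$ for infinitely many $n$, for each $\varepsilon>0$. We improve the upper bound, using the random isolation idea of Valiant and Vazirani [VV].

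**Lemma 4.** $\mu_n\le\exp(O((\log 2n)^{5/3}))$.

*Proof.* Put $\mu_0=1$, and fix $r=2^\ell$ with $\ell\ge2$. Let $\chi\in\Lambda$ and $|\Lambda|\le n$. In this proof we use only literals $u$ with $\chi(u)=0$. Say that $u$ *hits* $\lambda$ if $\lambda(u)=1$. Every $\lambda\ne\chi$ is hit by some such literal.

Choose literals $u_1,\dots,u_s$ successively, for as long as some literal hits more than $n/r$ members of $\Lambda$ not yet hit. Then $s<r$. Let $U\subseteq\Lambda$ be the set that they hit. Every literal hits at most $n/r$ members of $\Lambda\setminus U$.

Choose $j$ uniformly from $\{1,\dots,\ell\}$. Put each $i\le s$ into a set $Z$ independently with probability $2^{-j}$. Suppose $\lambda\in U$ is hit by exactly $w$ of the $u_i$. Given that $j$ satisfies $2^{j-1}\le w<2^j$, exactly one of these $w$ indices lies in $Z$ with probability
$$w2^{-j}(1-2^{-j})^{w-1}\ge1/6.$$
So $\lambda$ annihilates $1-\sum_{i\in Z}u_i$ with probability at least $1/(6\ell)$.

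Let $P$ be a product of $6\ell^2$ independent such factors. Each $\lambda\in U$ has $\lambda(P)\ne0$ with probability at most $e^{-\ell}\le1/r$. Fix a $P$ that is nonzero at no more than $n/r$ members of $U$. We have $\chi(P)=1$ and $\|P\|\le(2r)^{6\ell^2}$.

For each $\lambda\in\Lambda\setminus\{\chi\}$ with $\lambda(P)\ne0$, choose a literal $v_\lambda$ hitting it. Then $Pv_\lambda$ is nonzero at no more than $2n/r$ members of $\Lambda$. Let $b_\lambda$ isolate $\lambda$ among these. The element $P(1-\sum_\lambda v_\lambda b_\lambda)$ isolates $\chi$ in $\Lambda$. Hence
$$\mu_n\le2n\,(2r)^{6\ell^2}\mu_{\lfloor2n/r\rfloor}.$$
Iteration gives $\log\mu_n=O\big((1+\ell^{-1}\log n)(\ell^3+\log n)\big)$. Take $\ell\asymp(\log2n)^{1/3}$. ∎

In Sections 3–5 we write $\mu=\mu_{n+1}$ and $L=L_n$.

## 3. Proof of Theorem 1

We first show that it is enough to find a few characters on whose common kernel $\theta$ is small.

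**Lemma 5.** Let $\dim E=n$ and $\operatorname{def}(\theta)\le\rho$. Suppose that for each unit vector $w\in E$ there is a set $\Lambda$ of at most $n+1$ characters such that
$$\|\theta(a)w\|\le\rho\|a\|\qquad(a\in J(\Lambda)).$$
Then there is a multiplicative $\phi$ with $\sup_x\|\theta(x)-\phi(x)\|\le L^4\rho$.

*Proof.* Fix $w$ and the corresponding $\Lambda$. Let $a_\lambda$ isolate $\lambda$ in $\Lambda$, and put $e=1-\sum a_\lambda\in J(\Lambda)$. Let $(b,\chi)$ be one of the pairs $(a_\lambda,\lambda)$ or $(e,\chi_0)$. Then $\|b\|\le2(n+1)\mu$, and $(x-\chi(x))b\in J(\Lambda)$ for all $x\in S$. So $v=\theta(b)w$ satisfies
$$\|\theta(x)v-\chi(x)v\|\le3\rho\|b\|\le L\rho\qquad(x\in S).\tag{2}$$
Thus $w$ is a sum of at most $n+2$ vectors, each satisfying (2) for some character.

Apply this to each vector of an Auerbach basis of $E$. The resulting vectors form a finite spanning set $V$. Choose $v_1,\dots,v_n\in V$ with maximal absolute determinant, and let $\chi_1,\dots,\chi_n$ be their characters.

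By Cramer's rule, every member of $V$ has coordinates of modulus at most $1$ in the basis $(v_i)$. So every unit vector of $E$ has coordinates of modulus at most $n(n+2)$. Define $\phi(x)v_i=\chi_i(x)v_i$. Then $\phi$ is multiplicative, and (2) gives
$$\|\theta(x)-\phi(x)\|\le n^2(n+2)L\rho\le L^4\rho.\qquad∎$$

Call a seminorm $N$ on $A$ *invariant* if $N(xa)\le N(a)$ for all $x\in S$ and $a\in A$. Then $N(ca)\le\|c\|N(a)$ for all $c\in A$. For $\tau>0$, let $d(N,\tau)$ be the supremum of the dimensions of subspaces in which every nonzero $a$ satisfies $N(a)>\tau\|a\|$.

The next proposition is the main step. Put $B_0=1$ and $B_n=L_n^5B_{\lfloor n/2\rfloor}$ for $n\ge1$.

**Proposition 6.** If $N$ is invariant and $d(N,\tau)\le n$, there is a set $\Lambda$ of at most $n+1$ characters such that $N(a)\le B_n\tau\|a\|$ on $J(\Lambda)$.

*Proof.* We use induction on $n$. For $n=0$ take $\Lambda=\emptyset$. Let $n\ge1$.

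*Step 1: halving.* For a literal $u$, the seminorm $N_u(a)=N(ua)$ is invariant. We claim that
$$d(N_x,5\tau)+d(N_{1-x},5\tau)\le n\qquad(x\in S).$$
Take subspaces $V_1,V_2$ as in the definitions of the two terms. For a nonzero pair $(a_1,a_2)\in V_1\oplus V_2$, put $a=xa_1+(1-x)a_2$. Then
$$5\tau\|a\|\le5\tau(\|a_1\|+2\|a_2\|)<N(xa)+2N((1-x)a)\le5N(a).$$
So $(a_1,a_2)\mapsto a$ is injective, and its image has dimension at most $d(N,\tau)$. This proves the claim.

For each $x\in S$ choose $u_x\in\{x,1-x\}$ with $d(N_{u_x},5\tau)\le\lfloor n/2\rfloor$. Put $\varepsilon=10B_{\lfloor n/2\rfloor}\tau$. There is a set $\Lambda_x$ of at most $n$ characters such that
$$\lambda(u_x)=1\quad(\lambda\in\Lambda_x),\qquad N(u_xa)\le\varepsilon\|a\|\quad(a\in J(\Lambda_x)).\tag{3}$$
Indeed, induction gives a set of size at most $\lfloor n/2\rfloor+1\le n$ for which the inequality holds with $\varepsilon/2$. Delete its members with $\lambda(u_x)=0$. If $a$ vanishes on the remaining members, then $u_xa$ vanishes on the original set and has norm at most $2\|a\|$. This gives (3).

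Let $a_{x,\lambda}$ isolate $\lambda$ in $\Lambda_x$, and put $b_{x,\lambda}=u_xa_{x,\lambda}$. Then $\|b_{x,\lambda}\|\le2\mu$, and (3) gives
$$N\big((c-\lambda(c))b_{x,\lambda}\big)\le2\mu\varepsilon\|c\|\qquad(c\in A).\tag{4}$$

*Step 2: few characters matter.* Let $\Gamma$ consist of those $\lambda$ for which some $x$ satisfies $\lambda\in\Lambda_x$ and $N(b_{x,\lambda})>L^2\varepsilon$. We claim that $|\Gamma|\le n$.

Otherwise, take distinct $\lambda_0,\dots,\lambda_n\in\Gamma$, with corresponding elements $b_0,\dots,b_n$. Since $d(N,\tau)\le n$, there are scalars $t_i$, not all zero, such that $b=\sum t_ib_i$ satisfies $N(b)\le\tau\|b\|$. After rescaling and relabelling, $t_0=1=\max|t_i|$. Let $c$ isolate $\lambda_0$ among the $\lambda_i$. Then
$$b_0=cb-\sum_it_i(c-\lambda_i(c))b_i.$$
By (4), $N(b_0)\le2(n+1)\mu^2(\tau+\varepsilon)\le L^2\varepsilon$. This contradiction proves the claim.

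For $a\in J(\Gamma)$ and $x\in S$, write
$$u_xa=u_x\Big(a-\sum_{\lambda\in\Lambda_x}\lambda(a)a_{x,\lambda}\Big)+\sum_{\lambda\in\Lambda_x\setminus\Gamma}\lambda(a)b_{x,\lambda}.$$
By (3) and the definition of $\Gamma$,
$$N(u_xa)\le(1+n\mu+nL^2)\varepsilon\|a\|\le L^3\varepsilon\|a\|.$$

*Step 3: one more character.* Define $h(x)\in\{0,1\}$ by $x-h(x)=\pm u_x$. Extend $h$ linearly to $A$, with $h(1)=1$. The last estimate gives
$$N\big((c-h(c))a\big)\le L^3\varepsilon\|c\|\|a\|\qquad(c\in A,\ a\in J(\Gamma)).\tag{5}$$

If $h$ is not multiplicative, then for some $x,y\in S$,
$$\pm1=h(x)h(y)-h(xy)=(xy-h(xy))-x(y-h(y))-h(y)(x-h(x)).$$
So (5) gives $N(a)\le3L^3\varepsilon\|a\|$ on $J(\Gamma)$. Take $\Lambda=\Gamma$.

If $h$ is a character, then $h\notin\Gamma$ by (3), because $h(u_x)=0$ for all $x$. Take $\Lambda=\Gamma\cup\{h\}$, and let $c$ isolate $h$ in $\Lambda$. For $a\in J(\Lambda)$, both $a$ and $c$ lie in $J(\Gamma)$, and
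$$a=(a-h(a))c-(c-h(c))a.$$
So (5) gives $N(a)\le2\mu L^3\varepsilon\|a\|$.

In both cases the constant is at most $30\mu L^3B_{\lfloor n/2\rfloor}\tau\le B_n\tau$. ∎

*Proof of Theorem 1.* We may assume that $0<\delta=\operatorname{def}(\theta)<\infty$.

We may also assume that $S$ is finite. Indeed, for any $C$, the functions $\phi$ with $\sup_x\|\phi(x)-\theta(x)\|\le C\delta$ form a compact set in the product topology. Each condition $\phi(xy)=\phi(x)\phi(y)$ is closed, and finitely many such conditions involve only a finite subsemilattice.

For a unit vector $w$, put $N(a)=\max_{x\in S^1}\|\theta(xa)w\|$. This is an invariant seminorm, and $N(a)\ge\|\theta(a)w\|$. If $\theta(a)w=0$, then $N(a)\le\delta\|a\|$. Such elements $a$ form a subspace of codimension at most $n$, so $d(N,\delta)\le n$.

Proposition 6 and Lemma 5 now give the theorem with
$$C_n=L^4B_n\le L^{9+5\log_2n}.$$
The stated growth follows from Lemma 4. ∎

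## 4. The upper bound in Theorem 2

For small defects we can avoid the loss from the recursion. We use a quantitative form of the identity $J(\Lambda)^2=J(\Lambda)$.

**Lemma 7.** If $|\Lambda|\le n$, every $a\in J(\Lambda)$ is a finite sum $\sum b_ic_i$ with $b_i,c_i\in J(\Lambda)$ and $\sum\|b_i\|\|c_i\|\le\frac14L^2\|a\|$.

*Proof.* Write $a=\sum_x\alpha_xx$, and let $a_\lambda$ isolate $\lambda$ in $\Lambda$. Since $\lambda(a)=0$ and $(x-\lambda(x))^2=(-1)^{\lambda(x)}(x-\lambda(x))$, we have
$$a=a\Big(1-\sum_\lambda a_\lambda^2\Big)+\sum_{\lambda,x}(-1)^{\lambda(x)}\alpha_x\big((x-\lambda(x))a_\lambda\big)^2.$$
Each term is a product of two elements of $J(\Lambda)$. The products of their norms sum to at most $(1+5n\mu^2)\|a\|$. ∎

**Lemma 8.** Let $S$ be a finite free semilattice, and let $\dim E=n$. Suppose $\theta:S\to\mathcal B(E)$ satisfies $\sup_x\|\theta(x)\|\le2$ and $\operatorname{def}(\theta)\le\gamma\le L^{-7}$. Then there is a set $\Lambda$ of at most $n$ characters such that $\theta$ has norm at most $L^2\gamma$ on $J(\Lambda)$.

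*Proof.* Let $A_k$ be the unital algebra generated by the first $k$ free generators. We construct inductively a set $\Lambda_k\subseteq\{0,1\}^k$ that works for $A_k$. For $k=0$, take the unique character of $\mathbb C$.

Given $\Lambda_k$, put $\Lambda'=\Lambda_k\times\{0,1\}$. An element of $J(\Lambda')$ has the form $a+x_{k+1}b$ with $a,b\in J(\Lambda_k)$, and its norm is $\|a\|+\|b\|$. So $\theta$ has norm at most $3L^2\gamma$ on $J(\Lambda')$.

Each $\lambda\in\Lambda'$ is isolated by a literal times an isolating element for $\Lambda_k$. So it has an isolating element $a_\lambda$ with $\|a_\lambda\|\le2\mu$. Put $T_\lambda=\theta(a_\lambda)$. Since $a_\lambda a_\nu-\mathbf 1_{\lambda=\nu}a_\lambda\in J(\Lambda')$,
$$\|T_\lambda T_\nu-\mathbf 1_{\lambda=\nu}T_\lambda\|\le4\mu^2\gamma+18\mu^2L^2\gamma\le\eta:=L^4\gamma.\tag{6}$$
Let $\Lambda_{k+1}=\{\lambda\in\Lambda':\|T_\lambda\|>1/2\}$. For the other $\lambda\in\Lambda'$, (6) gives $\|T_\lambda\|\le2\eta$.

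Suppose that $\Lambda_{k+1}$ has $n+1$ distinct members. For each of them choose a unit vector $w_\lambda$ with $\|T_\lambda w_\lambda\|>1/2$. There is a relation $\sum t_\lambda T_\lambda w_\lambda=0$ with $t_\nu=1=\max|t_\lambda|$ for some $\nu$. Applying $T_\nu$ gives $1/2<(n+1)\eta$, which is false. Hence $|\Lambda_{k+1}|\le n$.

Let $\rho$ be the norm of $\theta$ on $J(\Lambda_{k+1})$. For $a$ in this ideal, $a-\sum_{\lambda\in\Lambda'\setminus\Lambda_{k+1}}\lambda(a)a_\lambda$ lies in $J(\Lambda')$. Therefore
$$\rho\le3L^2\gamma(1+4n\mu)+4n\eta\le L^5\gamma\le L^{-2}.$$
Lemma 7 now gives $\rho\le\frac14L^2(\gamma+\rho^2)\le\frac14L^2\gamma+\frac14\rho$. So $\rho\le L^2\gamma$, which completes the induction. ∎

Now let $\delta=\operatorname{def}(\theta)\le L^{-8}$. As before, we may assume that $S$ is finite. Suppose first that $S$ is free.

Define a new norm on $E$ by $|v|=\max_{x\in S^1}\|\theta(x)v\|$. Then $\|v\|\le|v|$ and $|\theta(x)v|\le2|v|$. Put $D(x,y)=\theta(x)\theta(y)-\theta(xy)$. The usual associativity identity
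$$\theta(z)D(x,y)=D(z,x)\theta(y)+D(zx,y)-D(z,xy)$$
shows that $|D(x,y)v|\le3\delta|v|$. Lemma 8 therefore gives a set $\Lambda$, with $|\Lambda|\le n$, such that
$$|\theta(b)v|\le3L^2\delta\|b\||v|\qquad(b\in J(\Lambda)).$$

Let $\rho<\infty$ be the norm of $\theta$ on $J(\Lambda)$ for the original norm of $E$. For $b,c\in J(\Lambda)$ and $\|w\|=1$, we have $|\theta(c)w|\le(\rho+\delta)\|c\|$, because $J(\Lambda)$ is an ideal. Hence
$$\|\theta(bc)w\|\le\big(\delta+3L^2\delta(\rho+\delta)\big)\|b\|\|c\|.$$
By Lemma 7, $\rho\le\frac14L^2\delta+\frac12(\rho+\delta)$, so $\rho\le L^2\delta$. Lemma 5 gives a multiplicative $\phi$ within $L^6\delta$ of $\theta$.

For general finite $S$, pull $\theta$ back along a surjection from a finite free semilattice, and construct $\phi$ there. If $x$ and $y$ have the same image in $S$, then $T=\phi(x)-\phi(y)$ has norm at most $2L^6\delta<1$. As a difference of commuting idempotents, it satisfies $T^3=T$. Thus $T=0$, and $\phi$ descends to $S$.

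This proves the first assertion of Theorem 2, and hence $\kappa_n\le L^8$.

## 5. The lower bounds in Theorem 2

Two idempotent operators at distance less than $1$ have equal rank, since each is injective on the range of the other. We use this fact several times.

Let $F=\{0,s_0,s_1,\dots\}$ be the semilattice in which the product of any two distinct elements is $0$.

**Lemma 9.** Given $X,Y$ as in (1), there is $\Theta:F^1\to\mathcal B(E)$ with $\sup\|\Theta\|\le K+1$, $\operatorname{def}(\Theta)\le K/n$ and $\operatorname{dist}(\Theta|_F)\ge1$.

*Proof.* Let $\omega=e^{2\pi i/(n+1)}$. For $0\le j\le n$, define
$$v_j=(\omega^{jt})_{t=1}^n,\qquad f_j(u)=\frac1n\sum_{t=1}^n\omega^{-jt}u_t,\qquad P_ju=f_j(u)v_j.$$
Then $f_j(v_j)=1$, and $f_j(v_l)=-1/n$ for $j\ne l$. On $\ell_p^n$ we have $\|v_j\|\|f_l\|=1$ for all $j,l$. So the $P_j$ are idempotents of norm one, and $\|P_jP_l\|=1/n$ for $j\ne l$.

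Put
$$\Theta(1)=I,\qquad\Theta(s_j)=XP_jY\quad(0\le j\le n),\qquad\Theta(s_{n+1})=I-XY,$$
and let $\Theta$ vanish elsewhere. The bounds on the norm and the defect follow.

Suppose that a multiplicative $\Phi$ on $F$ is at distance less than $1$ from $\Theta|_F$. Then $\Phi(0)=0$, and $\Phi(s_0),\dots,\Phi(s_n)$ are nonzero pairwise orthogonal idempotents. Their ranges all lie in the range of $I-\Phi(s_{n+1})$, which has dimension $n$. This is impossible. ∎

Taking $E=\ell_2^n$ and $X=Y=I$ gives $\kappa_n\ge n$.

For the other lower bound we may assume that $\mu\ge8$. Choose $S$ and distinct characters $\chi,\chi_1,\dots,\chi_m$, with $1\le m\le n$, such that isolating $\chi$ requires norm $\mu$. Let $V=\operatorname{span}(\chi_1,\dots,\chi_m)\subseteq\ell^\infty(S^1)$.

The restriction of $\chi$ to $J(\{\chi_1,\dots,\chi_m\})$ has norm $1/\mu$. By Hahn–Banach, some member of $V$ is within $1/\mu$ of $\chi$. Dividing it by its value at $1$ gives
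$$v\in V,\qquad v(1)=1,\qquad\|v-\chi\|_\infty\le3/\mu.$$

Translation, $(\pi(x)f)(y)=f(xy)$, is a contractive representation on $V$, and $\|\pi(x)v-\chi(x)v\|\le6/\mu$. The map $Rf=f-f(1)v$ projects $V$ onto $E=\{f\in V:f(1)=0\}$, and $\|R\|\le3$. Put $\theta(x)=R\pi(x)|_E$. For $f\in E$,
$$\big(\theta(xy)-\theta(x)\theta(y)\big)f=f(y)\,R\big(\pi(x)v-\chi(x)v\big).$$
So $\operatorname{def}(\theta)\le18/\mu$. Also $\operatorname{tr}\theta(x)=\sum_j\chi_j(x)-v(x)$.

Use John's theorem to pass to a Euclidean norm on $E$, and add the direct summand $\chi_1(x)I_{n-m+1}$. We obtain $\theta':S\to\mathbb M_n$ with defect at most $18\sqrt n/\mu$. Its trace is within $3/\mu<1/2$ of the integer-valued function
$$g=\chi_1+\dots+\chi_m+(n-m+1)\chi_1-\chi.$$

As in [C], we now use the integrality of traces of idempotents. If a multiplicative $\phi$ were at distance less than $1/(2n)$ from $\theta'$, then $\operatorname{tr}\phi=g$ on $S^1$. But $\operatorname{tr}\phi$ is a sum of characters, whereas $\chi$ has coefficient $-1$ in $g$. This contradicts linear independence.

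Hence $\operatorname{dist}(\theta')\ge1/(2n)$. Whether or not $\operatorname{def}(\theta')<1/\kappa_n$, it follows that $\kappa_n\operatorname{def}(\theta')\ge1/(2n)$. So $\kappa_n\ge\mu/(36n^{3/2})$. With Lemma 4, this completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 3

### Semilattices without infinite chains

**Lemma 10.** Let $S$ be infinite, with no infinite chain. Then there is a homomorphism $r:S\to F^1$ that maps some subsemilattice of $S$ isomorphically onto $F$.

*Proof.* The semilattice $S$ has a least element. So we can choose $z$ maximal among the elements for which $\{x:x\ge z\}$ is infinite. Every $x>z$ lies above a cover of $z$, and each cover has only finitely many elements above it. Hence $z$ has infinitely many covers.

Choose $t\in S^1$ minimal among the elements that lie above infinitely many covers of $z$. Let $C$ be the set of covers below $t$. If $x\not\ge t$, then $xt<t$, so $x$ lies above only finitely many members of $C$.

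We can therefore choose distinct $c_0,c_1,\ldots\in C$ such that no $x\not\ge t$ lies above two of them: at each stage only finitely many members of $C$ are excluded. For every $x\in S$, the set $\{i:c_i\le x\}$ is then empty, a singleton $\{i\}$, or everything. Put $r(x)=0$, $s_i$ or $1$ accordingly.

Products correspond to intersections of these sets, so $r$ is a homomorphism. The required subsemilattice is $\{z,c_0,c_1,\dots\}$. ∎

*Proof of Theorem 3(b).* Given $X,Y$ as in (1), Lemmas 9 and 10 give a map $\Theta\circ r$ on $S$. It has norm at most $K+1$, defect at most $K/n$, and distance at least $1$ from every multiplicative map. If $K$ is independent of $n$, the pair is therefore not AMNM.

In any infinite-dimensional $E$, Dvoretzky's theorem gives a subspace $2$-isomorphic to $\ell_2^n$. Extending its $n$ coordinate functionals by Hahn–Banach gives (1) with $p=2$ and $K=2\sqrt n$. The defects still tend to zero, so the pair is not uniformly AMNM. ∎

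### Chains

For chains we use a trace-norm obstruction in place of counting ranks. The lacunary construction is inspired by Foguel's power-bounded operator that is not similar to a contraction [F].

**Lemma 11.** Let $k\ge2500$ and $m=2^{k+1}$. There is $\theta:(\{0,\dots,m\},\min)\to\mathbb M_{2m}$ with
$$\theta(m)=I,\qquad\sup_t\|\theta(t)\|\le3,\qquad\operatorname{def}(\theta)\le2/\sqrt k,\qquad\operatorname{dist}(\theta)\ge1/100.$$

*Proof.* Let $e_0,\dots,e_{m-1}$ be the standard basis of $\mathbb C^m$. Let $Ue_i=e_{i+1}$, with $Ue_{m-1}=0$. Let $Q_t$ be the orthogonal projection onto $\operatorname{span}\{e_i:i<t\}$, and let $\mathcal D=\{2,4,\dots,2^k\}$. Define $G_t$ by
$$\langle G_te_i,e_j\rangle=\frac1{\sqrt k}\,\frac{t-i}{j-i}\qquad\text{if }i<t\le j\text{ and }j-i\in\mathcal D,$$
with all other entries zero. Put
$$\theta(t)=\begin{pmatrix}Q_t&0\\G_t&Q_t\end{pmatrix}.$$
Clearly $\theta(m)=I$.

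*Norm.* The entries of $G_t$ lie in $[0,k^{-1/2}]$. Each row and each column has at most $k$ nonzero entries. Split these entries into two groups.

- If $t-i>j-t$, then $j-i\in[t-i,\,2(t-i))$. Each column has at most one such entry.
- If $t-i\le j-t$, then $j-i\in(j-t,\,2(j-t)]$. Each row has at most one such entry.

By the Schur test, each group defines a matrix of norm at most $1$. So $\|\theta(t)\|\le3$.

*Defect.* Let $s\le t$. Then $\theta(s)\theta(t)=\theta(s)$. The only possibly nonzero block of $\theta(t)\theta(s)-\theta(s)$ is
$$G_tQ_s-(I-Q_t)G_s=\frac1{\sqrt k}\sum_{d\in\mathcal D,\ d>t-s}\frac{t-s}{d}\,(I-Q_t)U^dQ_s.$$
Summing the geometric series bounds its norm by $2/\sqrt k$.

*Distance.* Put $R=k^{-1/2}\sum_{d\in\mathcal D}U^d$ and $\Delta_t=Q_{t+1}-Q_t$ for $0\le t<m$. Comparing entries gives
$$G_{t+1}-G_t=-\Delta_tR+\frac1{\sqrt k}\sum_{d\in\mathcal D}\frac1d\,(I-Q_{t+1})U^dQ_{t+1}.$$
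So $\theta(t+1)-\theta(t)$ is within $k^{-1/2}$ of
$$q_t=\begin{pmatrix}\Delta_t&0\\-\Delta_tR&\Delta_t\end{pmatrix}.$$
Each row of $R$ has Euclidean norm at most $1$, so $\|q_t\|\le2$.

Suppose that $\phi$ is multiplicative and within $1/100$ of $\theta$. The operators $p_t=\phi(t+1)-\phi(t)$ are pairwise orthogonal idempotents, and $\|p_t-q_t\|\le\eta:=1/25$. Let $u_i=(e_i,0)$ and $v_j=(0,e_j)$. Since $R$ has zero diagonal, $q_iu_i=u_i$. Therefore
$$-R_{ji}=\langle q_jq_iu_i,v_j\rangle=\langle(q_i-p_i)u_i,\,q_j^*v_j\rangle+\langle p_iu_i,\,(q_j-p_j)^*v_j\rangle+\langle p_jp_iu_i,v_j\rangle.$$
The last term is zero for $i\ne j$, and has modulus at most $\eta$ for $i=j$.

An $m\times m$ matrix $(\langle\xi_i,\zeta_j\rangle)$ has trace norm at most $m\max\|\xi_i\|\max\|\zeta_j\|$. Using Schatten norms, we obtain
$$\|R\|_1\le(2+3+1)\eta m<m/4.\tag{7}$$

On the other hand, $\|R\|_2^2=k^{-1}\sum_{d\in\mathcal D}(m-d)\ge m/2$. Also
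$$\|R\|_4^4=k^{-2}\sum_{a,b,c,d\in\mathcal D}\operatorname{tr}(U^{*a}U^bU^{*c}U^d)\le2m.$$
Indeed, each trace is at most $m$ and vanishes unless $a+c=b+d$. For powers of two, this equation forces $(b,d)=(a,c)$ or $(c,a)$. Hölder's inequality now gives
$$\|R\|_1\ge\|R\|_2^3/\|R\|_4^2\ge m/4,$$
which contradicts (7). ∎

*Proof of Theorem 3(a).* Suppose first that $S$ is infinite. By (b), we may assume that it has an infinite chain.

Take $\theta$ from Lemma 11, and take $X,Y$ as in (1) for $\ell_2^{2m}$. Choose $c_0<\dots<c_m$ in $S$. The map
$$r(x)=\max\big(\{0\}\cup\{t:c_t\le x\}\big)$$
is a homomorphism with $r(c_t)=t$. So $\Theta(x)=X\theta(r(x))Y$ has norm at most $3K$ and defect at most $2K/\sqrt k$.

Suppose that $\Phi$ is multiplicative and within $\varepsilon\le1/(2K)$ of $\Theta$. The idempotent $\Pi=\Phi(c_m)$ is within $\varepsilon$ of $XY$, so it has rank $2m$. The matrix $T=Y\Pi X$ satisfies $\|T-I\|\le K\varepsilon\le1/2$.

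The operator $\Pi'=\Pi XT^{-1}Y\Pi$ is an idempotent of rank $2m$ with $\Pi'=\Pi\Pi'\Pi$. Hence $\Pi'=\Pi$. Since $\Phi(c_t)=\Pi\Phi(c_t)\Pi$, it follows that
$$\phi(t)=T^{-1}Y\Phi(c_t)X$$
is multiplicative. Moreover,
$$\|\phi(t)-\theta(t)\|\le\|T^{-1}\|\big(K\varepsilon+\|I-T\|\|\theta(t)\|\big)\le8K\varepsilon.$$
By Lemma 11, $\operatorname{dist}(\Theta)\ge1/(800K)$. Letting $k\to\infty$ shows that the pair is not AMNM.

The converse is a standard perturbation argument. If $S$ is finite, then $\ell^1(S)\cong\mathbb C^{|S|}$. Consider a bounded sequence of maps whose defects tend to zero, and correct the images of the minimal idempotents one at a time.

Let $P$ be the sum of the idempotents already constructed. Replace the next image $T$ by $(I-P)T(I-P)$, and then by its Riesz idempotent for the part of the spectrum near $1$. Each replacement changes it by $o(1)$, and the resulting idempotents are pairwise orthogonal. They define homomorphisms at distance $o(1)$ from the given maps. So the pair is AMNM. ∎

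## 7. Remaining questions

We have not optimised the numerical constants; for $n=2$ and small defects, Choi's are better. We do not determine whether $\kappa_n$ grows polynomially. By Theorem 2, it does exactly when inclusion–exclusion formulas always exist with $\ell^1$-norm polynomial in the number of Venn regions. For spaces that contain no uniformly complemented $\ell_p^n$'s, Theorem 3 disproves only the uniform AMNM property.
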